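\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\D}{\mathscr D}
\newcommand{\PP}{\mathscr P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\oo}{\mathrm o}
\newcommand{\OO}{\mathrm O}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Transportation-Cost Inequalities on Path Space by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang characterized the bound $\Ric-\nabla Z\ge -K$, together with the convexity of the boundary, by transportation-cost inequalities on the path space of the reflecting diffusion generated by $\Delta+Z$. We give a short proof of this theorem. All the inequalities follow from one estimate for the transition kernel, which comes from the maximum principle. Conversely, the convexity is recovered by the Cauchy--Schwarz inequality. No coupled stochastic differential equation, Girsanov transformation, exit time estimate or local time estimate is needed.
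\end{abstract}

\section{Introduction}

Talagrand's inequality \cite{T} bounds the quadratic cost of transporting a probability measure to the standard Gaussian measure by twice the relative entropy. Analogues for the law of a diffusion were obtained in \cite{DGW} for the $L^2$-distance between paths, and in \cite{WZ,FWW} for the uniform distance. Wang \cite{W13} extended the latter to reflecting diffusions and showed that they characterize the geometry of the manifold and of its boundary. The aim of this paper is a simpler proof of his theorem.

Throughout, $M$ is a complete connected $d$-dimensional Riemannian manifold with distance $\rho$. Its boundary $\partial M$, which may be empty, has inward unit normal $N$ and second fundamental form $\II(U,U)=-\la\nabla_UN,U\ra$. We fix $K\in\R$ and a $C^1$ vector field $Z$. As in \cite{W13}, the reflecting diffusion generated by $L=\Delta+Z$ is supposed not to explode. Write $P_t$ for its semigroup and $P_t(x,\cdot)$ for its transition kernel. When the initial law is $\mu\in\PP(M)$, its law on $M^T=C([0,T];M)$ is denoted by $\Pi^T_\mu$, and $\Pi_x^T=\Pi^T_{\delta_x}$. If $F$ is a probability density for $\Pi_\mu^T$, then $F\Pi_\mu^T$ has initial law $\mu_F^T(\dd x)=\Pi_x^T(F)\mu(\dd x)$.

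Let $H(\cdot|\cdot)$ be the relative entropy, and $W_{p,\varrho}$ the $L^p$-Wasserstein distance built on a distance $\varrho$. On $M^T$ we use
$$\rho_\infty(\gamma,\eta)=\max_{t\le T}\rho(\gamma_t,\eta_t),\qquad
\tilde\rho_\infty(\gamma,\eta)=\max_{t\le T}\e^{-K^-(T-t)}\rho(\gamma_t,\eta_t),$$
where $K^\pm=\max\{\pm K,0\}$. The two distances agree for $K\ge0$. Finally, put
$$c_T=4\int_0^T\e^{2Kt}\,\dd t=\frac2K(\e^{2KT}-1).$$

\begin{thm}[Wang]\label{T1}
The eight assertions below are equivalent. In $(2)$--$(8)$, the time $T>0$, the points $x,y\in M$ and the measures $\mu,\nu\in\PP(M)$ are arbitrary, and $F,f$ range over the probability densities of the measures they multiply.
\begin{enumerate}
\item[$(1)$] $\Ric-\nabla Z\ge-K$ on $M$, and $\II\ge0$ on $\partial M$.
\item[$(2)$] $W_{2,\rho_\infty}(F\Pi_\mu^T,\Pi^T_{\mu_F^T})^2\le c_T\,\Pi_\mu^T(F\log F)$.
\item[$(3)$] $W_{2,\rho_\infty}(F\Pi_x^T,\Pi_x^T)^2\le c_T\,\Pi_x^T(F\log F)$.
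\item[$(4)$] $W_{2,\rho}(fP_T(x,\cdot),P_T(x,\cdot))^2\le c_T\,P_T(f\log f)(x)$.
\item[$(5)$] $W_{p,\tilde\rho_\infty}(\Pi_\mu^T,\Pi_\nu^T)\le\e^{KT}W_{p,\rho}(\mu,\nu)$ for all $p\ge1$.
\item[$(6)$] $W_{2,\rho}(P_T(x,\cdot),P_T(y,\cdot))\le\e^{KT}\rho(x,y)$.
\item[$(7)$] $W_{2,\rho_\infty}(F\Pi_\mu^T,\Pi_\mu^T)\le\{c_T\,\Pi_\mu^T(F\log F)\}^{1/2}+\e^{K^+T}W_{2,\rho}(\mu_F^T,\mu)$.
\item[$(8)$] If $C\ge0$ and $W_{2,\rho}(f\mu,\mu)^2\le C\mu(f\log f)$ for all $f$, then
$$W_{2,\rho_\infty}(F\Pi_\mu^T,\Pi_\mu^T)^2\le\big(\sqrt{c_T}+\e^{K^+T}\sqrt C\big)^2\,\Pi_\mu^T(F\log F).$$
\end{enumerate}
\end{thm}

\begin{rem}
The preprint version of \cite{W13} has $\rho_\infty$ in (5), $\e^{KT}$ in (7), and no factor before $\sqrt C$ in (8). So our statement differs from it only in (5) and (7) for $K<0$, and in (8) for $K>0$. In these cases the original inequalities do not follow from (1).

To see this, take $M=\R$ and $Z=Kx\,\partial_x$. Let $\mu,\nu$ be Gaussian with variance $C/2$ and means $0,1$, and let $F=\frac{\dd\nu}{\dd\mu}(\gamma_0)$. Then $F\Pi_\mu^T=\Pi_\nu^T$, $\Pi_\mu^T(F\log F)=1/C$, and $\mu$ satisfies the hypothesis of (8) by \cite{T}. The means at time $t$ differ by $\e^{Kt}$, so $W_{2,\rho_\infty}(\Pi_\nu^T,\Pi_\mu^T)\ge\e^{K^+T}$. As $C\to\infty$, however, the original (5), (7) and (8) bound this distance by quantities tending to $\e^{KT}$, $\e^{KT}$ and $1$.

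The opposite implications are unaffected: each original inequality contains (3) or (6), and hence implies (1) for every $K$.
\end{rem}

In \cite{W13} the inequalities are derived, after \cite{WZ}, from the martingale representation theorem, a Girsanov transformation and the parallel coupling of two reflecting diffusions. This coupling has to be continued through the cut locus. The converse rests on exit time bounds, obtained by a conformal change of metric, and on the expansion $2\sqrt{t/\pi}+\OO(t)$ of the mean boundary local time, adapted from \cite{W09}. The later treatments known to us rely on the same tools: see \cite{W14,C} for the coupling, and \cite{W14,S} for the detection of $\II$ through the local time. An abstract passage from fixed to random initial points is given in \cite{WZh}.

Two observations replace these tools. First, the shifted cost $(\rho-R)_+^2$ evolves into an explicit solution of a first order equation in one space variable. A single comparison argument then yields an inequality containing both (4) and the $L^\infty$-Wasserstein contraction, and this inequality iterates to path space with no loss in the constant. Second, if the boundary is not convex at a point, the Poincar\'e inequality for $P_t$ forces the diffusion started there to have mean distance $\OO(t)$ from $\partial M$. This is incompatible with the second and third moments of that distance, which are read off from the generator.

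The methods around these observations are known. Doubling the variables in the maximum principle \cite{IL} is an analytic counterpart of coupling \cite{PP}; see \cite{AC} for its use on manifolds. Upper barriers for the distance go back to Calabi \cite{Ca}, and the dual form of transportation-cost inequalities to \cite{BG}. The stepwise coupling is Marton's \cite{M}, see also \cite{DGW}, and a distance shift is carried through an iteration, in a different form, in \cite{FMTT}. The reduction of (4) and (6) to the Poincar\'e inequality follows \cite{OV,W13}, and the expansion at interior points is the classical one of Bakry--\'Emery theory \cite{L}.

Besides textbook Riemannian geometry and probability, we use four standard facts. Let $\D$ be the algebra of smooth functions that are constant outside a compact set and satisfy $Nf=0$ on $\partial M$.
\begin{enumerate}
\item[(A)] $P_tf=f+\int_0^tP_sLf\,\dd s$ for $f\in\D$.
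\item[(B)] For $f\in C_b(M)$, the function $P_tf(x)$ is continuous on $[0,\infty)\times M$. For $t>0$ it is $C^{1,2}$, with $\partial_tP_tf=LP_tf$ and $NP_tf=0$.
\item[(C)] If $\II\ge0$, any two interior points are joined by a minimal geodesic lying in the interior. By taking limits, any two points of $M$ are joined by a minimal geodesic.
\item[(D)] For a continuous cost $c\ge0$ on a product of Polish spaces, an optimal coupling of $(\mu,\nu)$ exists and can be chosen measurably in $(\mu,\nu)$. Its cost is the supremum of $\mu(f)-\nu(g)$ over bounded continuous $f,g$ with $f(x)-g(y)\le c(x,y)$.
\end{enumerate}
Fact (A) is Dynkin's formula and (B) is local parabolic regularity; neither involves a curvature assumption (see \cite[Section 3.1]{W14} and \cite[Chapter IV]{LSU}). For (C) see \cite[Theorem 1.3]{BCGS}, and for (D) see \cite[Theorems 4.1 and 5.10, Corollary 5.22]{V}.

Section 2 deduces (1) from the Poincar\'e inequality, Section 3 establishes the shifted inequality, and Section 4 collects the implications.

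\section{The Poincar\'e inequality and the second fundamental form}

Near a boundary point we use the coordinates $(z,s)\mapsto\exp_z(sN)$, with $z\in\partial M$ and $s\ge0$. By a \emph{cut-off} at this point we mean a smooth function $\chi=\chi_1(z)\chi_2(s)$ with values in $[0,1]$ and small compact support, equal to $1$ near the point. Note that $\chi\in\D$. The supports of functions in $C_0^k(M)$ are compact and may meet $\partial M$.

\begin{thm}\label{T2}
Assertion $(1)$ holds provided that
\begin{equation}\label{P}
P_tf^2-(P_tf)^2\le\frac{c_t}2P_t|\nabla f|^2,\qquad t>0,\ f\in C_0^\infty(M).
\end{equation}
\end{thm}

\begin{proof}
Fix $x\in M$ and let $\Cov_t$ be the covariance under $P_t(x,\cdot)$. By approximation \eqref{P} extends to $C_0^1(M)$, so that
\begin{equation}\label{cov}
|\Cov_t(f,g)|\le\frac{c_t}2\|\nabla f\|_\infty\|\nabla g\|_\infty,\qquad f,g\in C_0^1(M).
\end{equation}
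For $f\in\D$ with compact support, put $\Gamma=|\nabla f|^2$ and $a(t)=\Cov_t(f,f)$. From (A) for $f$ and $f^2$, and from \eqref{P}, we get
\begin{align}
a'(t)&=2P_t\Gamma(x)+2\Cov_t(f,Lf),\label{a1}\\
a(t)&\le(2t+2Kt^2)P_t\Gamma(x)+\OO(t^3).\label{a2}
\end{align}

(a) \emph{Convexity.} Suppose that $x\in\partial M$ and $\II(U,U)<0$ for some $U\in T_x\partial M$. Choose $f$ with $\nabla f(x)=U$, for instance a cut-off times a function of $z$. Differentiating $\la N,\nabla f\ra=0$ along $U$ gives
\begin{equation}\label{NG}
N\Gamma(x)=2\Hess_f(N,U)=2\II(U,U)<0.
\end{equation}
By \eqref{cov} the last term of \eqref{a1} is $\OO(t)$. Hence \eqref{a2} gives $a\le ta'+\OO(t^2)$, which says that $(a/t)'$ is bounded below near $0$. Since $a(t)/t\to2\Gamma(x)$, another use of \eqref{a2} yields
\begin{equation}\label{low}
P_t\Gamma(x)\ge\frac{a(t)}{2t}-\OO(t)\ge\Gamma(x)-\OO(t).
\end{equation}

By \eqref{NG} there are $\ve>0$ and a cut-off $\chi$ at $x$ on whose support $\Gamma(z,s)+\ve s\le\Gamma(z,0)$. Set
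$$\phi=\chi s,\qquad G=\chi\,\Gamma(z,0)+(1-\chi)\|\Gamma\|_\infty.$$
Then $G\in\D$, $G(x)=\Gamma(x)$ and $0\le\ve\phi\le G-\Gamma$ on $M$. So (A) and \eqref{low} give $P_t\phi(x)=\OO(t)$. But $\phi^2$ and $\phi^3$ belong to $\D$ and vanish at $x$, with $L\phi^2(x)=2$ and $L\phi^3(x)=0$. By (A) and the Cauchy--Schwarz inequality,
$$(2t+\oo(t))^2=(P_t\phi^2(x))^2\le P_t\phi(x)\,P_t\phi^3(x)=\OO(t)\,\oo(t),$$
which is absurd. Thus $\II\ge0$.

(b) \emph{Curvature.} Let $x$ be an interior point and $f\in C_0^\infty(M\setminus\partial M)$. By (A),
$$\Cov_t(f,g)=2t\la\nabla f,\nabla g\ra(x)+\oo(t)$$
for $g\in C_0^\infty(M\setminus\partial M)$. By \eqref{cov} this extends to $g\in C^1_0(M\setminus\partial M)$, in particular to $g=Lf$. Moreover, now $\Gamma\in\D$, so $P_t\Gamma(x)=\Gamma(x)+tL\Gamma(x)+\oo(t)$. Integrating \eqref{a1} we find
$$a(t)=2t\Gamma(x)+t^2\big(L\Gamma+2\la\nabla f,\nabla Lf\ra\big)(x)+\oo(t^2).$$
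Comparison with \eqref{a2} and Bochner's formula show that, at $x$,
$$-K\Gamma\le\tfrac12L\Gamma-\la\nabla f,\nabla Lf\ra=|\Hess_f|^2+(\Ric-\nabla Z)(\nabla f,\nabla f).$$
Taking $\Hess_f(x)=0$ and $\nabla f(x)$ arbitrary proves the curvature bound in the interior, hence on $M$ by continuity.
\end{proof}

\section{A shifted transportation-cost inequality}

In this section we assume (1). We begin with the consequences of the variation formulae that the maximum principle requires. Fix an interior point $o$ and a smooth nondecreasing function $\theta$ with $\theta=0$ on $[0,2]$ and $\theta(r)=\log r$ for $r\ge3$. Put $V=\theta(\rho(o,\cdot))$.

\begin{lem}\label{L}
Let $w\in C^1([0,\infty))$ be nondecreasing with $w'(0)=0$. Let $x,y\in M$ and $r=\rho(x,y)$.
\begin{enumerate}
\item[\rm(i)] If $x\in\partial M$, then $w(\rho(\exp_x(sN),y))\le w(r)+\oo(s)$ as $s\downarrow0$.
\item[\rm(ii)] Let $x,y$ be interior points, and let $\varphi,\psi$ be $C^2$ near $x,y$ respectively. If $\varphi(x')-\psi(y')-w(\rho(x',y'))$ has a local maximum at $(x,y)$, then
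$$|\nabla\varphi(x)|=w'(r),\qquad L\varphi(x)-L\psi(y)\le Krw'(r).$$
\item[\rm(iii)] If $y$ is an interior point, there is a smooth $\bar V\ge V$ near $y$ with $\bar V(y)=V(y)$ and $L\bar V(y)\le A$, where $A$ does not depend on $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r=0$, then (i) follows from $w'(0)=0$. So does (ii), because then $\nabla\varphi(x)=\nabla\psi(x)=0$ and $\varphi-\psi$ has a local maximum at $x$. Let therefore $r>0$, and let $\gamma:[0,r]\to M$ be a unit speed minimal geodesic from $x$ to $y$, as in (C).

(i) Move $\gamma$ by the flow of $\chi\partial_s$, where $\chi$ is a cut-off at $x$ vanishing at $y$. This gives curves in $M$ from $\exp_x(sN)$ to $y$. The first variation of their length is $-\la N,\dot\gamma_0\ra\le0$.

(ii) For $\xi\in T_xM$ let $\xi_s$ be its parallel transport along $\gamma$. Given a continuous piecewise smooth function $k$ on $[0,r]$, let $\ell_k(\xi)$ be the length of the curve $s\mapsto\exp_{\gamma_s}(k(s)\xi_s)$. Near $\xi=0$ this is a smooth function dominating the distance between the endpoints. We have $\ell_k(0)=r$, and the variation formulae read
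\begin{equation}\label{var}
\nabla\ell_k(0)=(k(r)-k(0))\dot\gamma_0,\qquad
\Delta\ell_k(0)=\int_0^r\{(d-1)k'^2-k^2\Ric(\dot\gamma,\dot\gamma)\}\,\dd s.
\end{equation}
Since $w$ is nondecreasing, the function
$$\xi\mapsto\varphi(\exp_x(k(0)\xi))-\psi(\exp_y(k(r)\xi_r))-w(\ell_k(\xi))$$
has a local maximum at $0$. Its gradient vanishes for all choices of $k(0)$ and $k(r)$, whence $\nabla\varphi(x)=-w'(r)\dot\gamma_0$ and $\nabla\psi(y)=-w'(r)\dot\gamma_r$. In particular,
$$Z\varphi(x)-Z\psi(y)=w'(r)\int_0^r\la\nabla_{\dot\gamma}Z,\dot\gamma\ra\,\dd s.$$
For $k\equiv1$ we have $\ell_1-r=\OO(|\xi|^2)$, so $w(\ell_1)=w(r)+w'(r)(\ell_1-r)+\oo(|\xi|^2)$. The second order condition at the maximum therefore gives
$$\Delta\varphi(x)-\Delta\psi(y)\le-w'(r)\int_0^r\Ric(\dot\gamma,\dot\gamma)\,\dd s.$$
Add the last two formulae and use (1).

(iii) Take $x=o$. If $r<2$, let $\bar V=0$. Otherwise take $k(s)=\min\{s,1\}$ and define $\bar\rho\ge\rho(o,\cdot)$ near $y$ by $\bar\rho(\exp_y\xi_r)=\ell_k(\xi)$. By \eqref{var} and (1), $\nabla\bar\rho(y)=\dot\gamma_r$ and
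$$L\bar\rho(y)\le d-1-\int_0^1s^2\Ric(\dot\gamma,\dot\gamma)\,\dd s+\la Z,\dot\gamma_1\ra+K(r-1)\le A'r.$$
Here $A'$ is independent of $y$, because the closed unit ball about $o$ is compact. Then $\bar V=\theta(\bar\rho)$ satisfies $L\bar V(y)\le A'r\theta'(r)+\theta''(r)$, which is bounded in $r$.
\end{proof}

\begin{prp}\label{Pr}
Let $T>0$, $x_0,y_0\in M$, $\nu\in\PP(M)$ and $R=\e^{KT}\rho(x_0,y_0)$. There is a coupling $\pi$ of $\nu$ and $P_T(y_0,\cdot)$ such that
$$\int(\rho-R)_+^2\,\dd\pi\le c_T\,H(\nu|P_T(x_0,\cdot)).$$
\end{prp}

\begin{proof}
For $0\le t<T$ and $r\ge0$ put
$$w(t,r)=\frac{(r-\e^{-Kt}R)_+^2}{c_{T-t}}.$$
This function is $C^1$, and $w(t,\cdot)$ is as in Lemma \ref{L}. Since $\frac{\dd}{\dd t}c_t=4+2Kc_t$,
\begin{equation}\label{HJ}
\partial_tw=Kr\,\partial_rw+(\partial_rw)^2.
\end{equation}
Let $f,g\in C_b(M)$ satisfy $f(x)-g(y)\le w(0,\rho(x,y))$, and set $u=\log P_t\e^f$ and $v=P_tg$. By (B), for $t>0$ we have $\partial_tu=Lu+|\nabla u|^2$, $\partial_tv=Lv$ and $Nu=Nv=0$. We claim that
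\begin{equation}\label{cmp}
u(t,x)-v(t,y)\le w(t,\rho(x,y)),\qquad 0\le t<T,\ x,y\in M.
\end{equation}
As $w(t,\rho(x_0,y_0))=\OO(T-t)$, the claim gives $\log P_T\e^f(x_0)\le P_Tg(y_0)$. Then, by the variational inequality for the entropy,
$$\nu(f)-P_Tg(y_0)\le\nu(f)-\log P_T\e^f(x_0)\le H(\nu|P_T(x_0,\cdot)),$$
and the proposition follows from (D).

To prove \eqref{cmp}, fix a smooth function $h\le0$ with $Nh>0$ on $\partial M$ and with $h$, $|\nabla h|$, $Lh$ bounded. (Take a locally finite sum of functions $\chi s$ as in Section 2, with small positive coefficients, and subtract a constant.) Suppose that \eqref{cmp} fails at a time $S<T$. Then there is $\delta>0$ such that, for all small $\ve>0$,
$$\Phi(t,x,y)=u(t,x)-v(t,y)-w(t,\rho(x,y))-\delta t+\ve\{h(x)+h(y)-V(y)\}$$
is positive somewhere on $[0,S]\times M\times M$. On the set $\{\Phi\ge0\}$ we have $w+\ve V(y)\le\|f\|_\infty+\|g\|_\infty$. Hence this set is compact, and on it $\rho(x,y)$ and $\partial_rw$ are bounded independently of $\ve$.

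Let $(t,x,y)$ be a maximum point of $\Phi$, and $r=\rho(x,y)$. Since $\Phi\le0$ at time $0$, we have $t>0$. Neither $x$ nor $y$ lies on $\partial M$. Indeed, moving such a point along $N$ would increase $\Phi$, by $Nu=Nv=0$, $Nh>0$ and Lemma \ref{L}(i) for $w(t,\cdot)$ and $\theta$.

Replacing $V$ by $\bar V$ preserves the local maximum. So Lemma \ref{L}(ii) applies to $\varphi=u+\ve h$ and $\psi=v-\ve h+\ve\bar V$. Together with $\partial_t\Phi\ge0$, it yields
$$\delta+\partial_tw\le Lu(t,x)-Lv(t,y)+|\nabla u|^2(t,x)\le Kr\,\partial_rw+(\partial_rw)^2+B\ve,$$
with $B$ independent of $\ve$. For $\ve$ small this contradicts \eqref{HJ}.
\end{proof}

Iterating the proposition gives an inequality of the same form on path space.

\begin{thm}\label{T3}
Let $\mu,\nu\in\PP(M)$ and $Q\in\PP(M^T)$, and let $\pi_0$ be a coupling of the initial law of $Q$ and $\nu$. There are random paths $X,Y$ with laws $Q,\Pi_\nu^T$ such that $(X_0,Y_0)$ has law $\pi_0$ and
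\begin{equation}\label{main}
\E\max_{t\le T}\big(\rho(X_t,Y_t)-\e^{Kt}\rho(X_0,Y_0)\big)_+^2\le c_T\,H(Q|\Pi_\mu^T).
\end{equation}
\end{thm}

\begin{proof}
Let $\tau=T/n$. Denote by $q_k(x_0,\dots,x_{k-1})$ the conditional law under $Q$ of the position at time $k\tau$, given the positions at times $0,\tau,\dots,(k-1)\tau$. We construct random pairs $(x_k,y_k)$, $0\le k\le n$, and write $r_k=\rho(x_k,y_k)$. Draw $(x_0,y_0)$ from $\pi_0$. Given the earlier pairs, draw $(x_k,y_k)$ from a coupling of $q_k(x_0,\dots,x_{k-1})$ and $P_\tau(y_{k-1},\cdot)$ that is optimal for the cost $(\rho-R)_+^2$, where $R=\e^{K\tau}r_{k-1}$. The choice is measurable by (D), if we regard $R$ as an additional coordinate of the first variable.

The sequences $(x_k)$ and $(y_k)$ have the laws of $Q$ and $\Pi_\nu^T$ on the grid. Put $\zeta_k=(r_k-\e^{K\tau}r_{k-1})_+$. By Proposition \ref{Pr} and the chain rule for the entropy,
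$$\E\sum_{k=1}^n\zeta_k^2\le c_\tau\sum_{k=1}^n\E H\big(q_k(x_0,\dots,x_{k-1})\,|\,P_\tau(x_{k-1},\cdot)\big)\le c_\tau H(Q|\Pi_\mu^T).$$
Moreover, since $\sum_{j=0}^{n-1}\e^{2Kj\tau}=c_T/c_\tau$, for every $k\le n$ we have
$$r_k-\e^{Kk\tau}r_0\le\sum_{j=1}^k\e^{K(k-j)\tau}\zeta_j\le\Big(\frac{c_T}{c_\tau}\sum_{j=1}^n\zeta_j^2\Big)^{1/2}.$$
Complete both sequences to paths, using the conditional laws of $Q$ and $\Pi_\nu^T$ given the grid values. We obtain a coupling $\pi^n$ of $Q$ and $\Pi_\nu^T$ with initial law $\pi_0$ and $\pi^n(D_n)\le c_TH(Q|\Pi_\mu^T)$, where $D_n$ is the maximum in \eqref{main} restricted to the grid.

Having fixed marginals, the couplings $\pi^{2^j}$ have a weak limit point $\pi$, again with initial law $\pi_0$. The functions $D_{2^m}$ are continuous, nonnegative and nondecreasing in $m$. Hence $\pi(D_{2^m})\le c_TH(Q|\Pi_\mu^T)$ for every $m$, and \eqref{main} follows by monotone convergence.
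\end{proof}

\section{Proof of Theorem \ref{T1}}

Both (2) and (8) contain (3): take $\mu=\delta_x$, and $C=0$ in (8). Evaluation at time $T$ gives $(3)\Rightarrow(4)$ and $(5)\Rightarrow(6)$. Also $(7)\Rightarrow(8)$, since $H(\mu_F^T|\mu)\le\Pi_\mu^T(F\log F)$ by Jensen's inequality. Three steps remain.

(a) $(1)\Rightarrow(2),(5),(7)$. Apply Theorem \ref{T3} to $Q=F\Pi_\mu^T$, with $\pi_0$ optimal for $W_{2,\rho}(\mu_F^T,\nu)$. Minkowski's inequality gives
$$W_{2,\rho_\infty}(F\Pi_\mu^T,\Pi_\nu^T)\le\{c_T\,\Pi_\mu^T(F\log F)\}^{1/2}+\e^{K^+T}W_{2,\rho}(\mu_F^T,\nu).$$
This is (2) for $\nu=\mu_F^T$, and (7) for $\nu=\mu$. Next take $Q=\Pi_\mu^T$, with $\pi_0$ optimal for $W_{p,\rho}(\mu,\nu)$. The entropy vanishes, so almost surely $\rho(X_t,Y_t)\le\e^{Kt}\rho(X_0,Y_0)$ for all $t\le T$. This proves (5), as well as $W_{p,\rho_\infty}(\Pi_\mu^T,\Pi_\nu^T)\le\e^{K^+T}W_{p,\rho}(\mu,\nu)$.

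(b) $(4)\Rightarrow(1)$. Let $f\in C_0^\infty(M)$. Since $|\nabla f|$ is Lipschitz, there is a constant $A$ with $|f(y)-f(x)|\le|\nabla f|(x)\rho(x,y)+A\rho(x,y)^2$. Integration against an optimal coupling gives
\begin{equation}\label{lin}
|\nu(f)-\mu(f)|\le\mu(|\nabla f|^2)^{1/2}\,W_{2,\rho}(\mu,\nu)+A\,W_{2,\rho}(\mu,\nu)^2
\end{equation}
whenever $W_{2,\rho}(\mu,\nu)<\infty$. Take $\mu=P_T(x,\cdot)$ and $\nu=\{1+\ve(f-\mu(f))\}\mu$, and let $\sigma^2$ be the variance of $f$ under $\mu$. Then $\nu(f)-\mu(f)=\ve\sigma^2$ and $H(\nu|\mu)=\ve^2\sigma^2/2+\oo(\ve^2)$. Inserting (4) into \eqref{lin} and letting $\ve\downarrow0$, we get $\sigma^2\le\frac{c_T}2\mu(|\nabla f|^2)$. This is \eqref{P}, and Theorem \ref{T2} applies.

(c) $(6)\Rightarrow(1)$. In \eqref{lin} take $\mu=P_t(x,\cdot)$ and $\nu=P_t(y,\cdot)$, and let $y\to x$. By (6) we get $|\nabla P_tf|^2\le\e^{2Kt}P_t|\nabla f|^2$. Let $X$ be the reflecting diffusion. By (B) and It\^o's formula, the bounded martingale $P_{T-s}f(X_s)$ has quadratic variation $2\int|\nabla P_{T-s}f|^2(X_s)\,\dd s$. Therefore
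$$P_Tf^2-(P_Tf)^2=2\int_0^TP_s|\nabla P_{T-s}f|^2\,\dd s\le\frac{c_T}2P_T|\nabla f|^2,$$
and Theorem \ref{T2} applies again. \qed

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue,} Anal. PDE 6 (2013), 1013--1024.

\bibitem{BCGS} R. Bartolo, E. Caponio, A. V. Germinario and M. S\'anchez, \emph{Convex domains of Finsler and Riemannian manifolds,} Calc. Var. Partial Differential Equations 40 (2011), 335--356; arXiv:0911.0360.

\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities,} J. Funct. Anal. 163 (1999), 1--28.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry,} Duke Math. J. 25 (1958), 45--56.

\bibitem{C} L.-J. Cheng, \emph{Transportation-cost inequalities on path spaces over manifolds carrying geometric flows,} Bull. Sci. Math. 140 (2016), 541--561.

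\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, \emph{Transportation cost-information inequalities and applications to random dynamical systems and diffusions,} Ann. Probab. 32 (2004), 2702--2732.

\bibitem{FWW} S. Fang, F.-Y. Wang and B. Wu, \emph{Transportation-cost inequality on path spaces with uniform distance,} Stoch. Proc. Appl. 118 (2008), 2181--2197.

\bibitem{FMTT} V. Feldman, I. Mironov, K. Talwar and A. Thakurta, \emph{Privacy amplification by iteration,} Proc. 59th IEEE FOCS (2018), 521--532.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations,} J. Differential Equations 83 (1990), 26--78.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type,} Amer. Math. Soc., Providence, 1968.

\bibitem{L} M. Ledoux, \emph{The geometry of Markov diffusion generators,} Ann. Fac. Sci. Toulouse Math. 9 (2000), 305--366.

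\bibitem{M} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration,} Ann. Probab. 24 (1996), 857--866.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,} J. Funct. Anal. 173 (2000), 361--400.

\bibitem{PP} A. Porretta and E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations,} J. Math. Pures Appl. 100 (2013), 633--686.

\bibitem{S} K.-T. Sturm, \emph{Gradient and transport estimates for heat flow on nonconvex domains,} arXiv:2502.01915.

\bibitem{T} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures,} Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New,} Springer, Berlin, 2009.

\bibitem{W09} F.-Y. Wang, \emph{Second fundamental form and gradient of Neumann semigroups,} J. Funct. Anal. 256 (2009), 3461--3469.

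\bibitem{W13} F.-Y. Wang, \emph{Transportation-cost inequalities on path space over manifolds with boundary,} Doc. Math. 18 (2013), 297--322; preprint version arXiv:0908.2891.

\bibitem{W14} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds,} World Scientific, Singapore, 2014.

\bibitem{WZh} F.-Y. Wang and T. Zhang, \emph{Talagrand inequality on free path space and application to stochastic reaction diffusion equations,} arXiv:1906.07543.

\bibitem{WZ} L. Wu and Z. Zhang, \emph{Talagrand's $T_2$-transportation inequality w.r.t. a uniform metric for diffusions,} Acta Math. Appl. Sin. Engl. Ser. 20 (2004), 357--364.

\end{thebibliography}
\end{document}
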